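\documentclass[review]{elsarticle}
\usepackage[margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fG}{\mathfrak{G}_{-}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}

\begin{document}
\begin{frontmatter}

\title{\textbf{Pole-free parametric linear systems, the block discrete KP hierarchy and Radon-Hurwitz numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

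\begin{abstract}
We study the parametric linear systems defined by the real finite discrete KP hierarchy with $m\times m$ blocks of order $n$. For every solution, we show that the system is observable and we decide when it is controllable. These systems usually have poles as functions of the parameters, and our main result determines when the poles can be avoided on an open set of initial conditions. Let $\chi$ be a real monic polynomial of degree $m$ with $s$ distinct real roots. Among the Lax matrices annihilated by $\chi$, such an open set exists if and only if $\rho(n)\geq m+1-\max(s,1)$, where $\rho(n)$ is the Radon-Hurwitz number. In that case we construct bounded families which are controllable and observable for all real values of the parameters. Otherwise almost every solution has a pole. For Laurent polynomial transfer functions the condition is $m\leq\rho(n)$, and every choice of $r$ flows is pole-free on some open set if and only if the sphere $S^{n-1}$ has $r$ pointwise independent vector fields.
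\end{abstract}

\end{frontmatter}

\section{Introduction}

Flows on spaces of transfer functions go back to Brockett and Krishnaprasad \cite{BK}. Their relation with the Toda lattice was developed by Brockett and Faybusovich \cite{BF} and by Nakamura \cite{Nak}, and the finite discrete KP hierarchy was considered from this point of view in \cite{FL}. In these constructions a Lax matrix serves as the state matrix of a linear system. Two questions arise: for which values of the parameters the system exists, and whether it remains controllable and observable.

L\'opez-Reyes, Felipe-Sosa and Felipe \cite{LFF} introduced a block version of the hierarchy. Its solutions $H(t)=S_U\Lambda S_U^{-1}$ are obtained by dressing the block shift $\Lambda$, through a Borel-Gauss factorization $U(t)=S_U^{-1}Y_U$, and the transfer functions are matrix-valued Laurent polynomials. They prove that the parametric system is observable, and that it is controllable if the last coefficient of the transfer function is invertible. Their proof for the parametric family assumes $U(0)=I_{mn}$. Then $U(t)$ is block upper triangular, so that $H(t)$ is the constant solution $\Lambda$. In their realization theorem, the existence of the factorization along the flow is a hypothesis.

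We remove the restriction on the solution, and we determine when the factorization exists for all real times on an open set of initial conditions. The first task is elementary. The second is the subject of most of the paper, and its answer depends on the power of $2$ dividing the order $n$ of the blocks.

Throughout, $m\geq2$, $n\geq1$ and the matrices are real. Let $\Lambda$ be the matrix with $m\times m$ blocks of order $n$ which has $I_n$ on the block superdiagonal and zeros elsewhere. Let $\fH$ be the set of sums of $\Lambda$ and a block lower triangular matrix. For a real monic polynomial $\chi$ of degree $m$, with $s$ distinct real roots, put
\[
\fL_\chi=\{H\in\fH:\chi(H)=0\},\qquad \kappa(\chi)=m+1-\max(s,1).
\]
We shall see that $\fL_\chi$ is parametrized by $\R^{n^2m(m-1)/2}$, and that $\fL_{z^m}$ is the set of all dressings of $\Lambda$. If $n=2^{4a+b}c$ with $c$ odd and $0\leq b\leq3$, the Radon-Hurwitz number is $\rho(n)=8a+2^b$. Our results are the following.

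\begin{enumerate}
\item Every solution in $\fH$ defines an observable system whose controllability does not depend on the parameters. On $\fL_\chi$ there is a necessary and sufficient determinantal test for controllability (Theorem \ref{minimal}).
\item The set $\fL_\chi$ contains a nonempty open set of initial conditions without real poles if and only if $\rho(n)\geq\kappa(\chi)$. On such a set the solutions are bounded. If $\rho(n)<\kappa(\chi)$, the pole-free initial conditions lie in an algebraic hypersurface (Theorem \ref{main}).
\item For $\chi=z^m$, every $r$-dimensional space of times is pole-free on some nonempty open set if and only if $r\leq\rho(n)-1$ (Theorem \ref{flows}).
\end{enumerate}

For $n=1$ the hierarchy is the full Kostant-Toda hierarchy. Gekhtman and Shapiro \cite{GS} related the completeness of real Toda flows to total positivity. Kodama and Williams \cite{KW} proved that, for simple real spectrum, the flows starting in the totally nonnegative flag variety are complete. Simple real spectrum is our case $\kappa=1$, where the existence of complete solutions is therefore known. The poles of the scalar nilpotent lattice and its compactification, the real Peterson variety, were studied by Casian and Kodama \cite{CK}. For block matrices, the Weyl function approach can be found in \cite{Gek}, and the Hermitian banded case in \cite{AT}. We know of no earlier result deciding the existence of open sets of complete block solutions with multiple or nonreal roots of $\chi$. The theorem shows that such sets do exist, even in the nilpotent case, although positivity alone does not provide them.

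Several of our tools are classical. We use the solution by factorization \cite{Kos,Sym}, the companion embedding \cite{FH} and polynomial models \cite{Fuh}. The inversion of vectors inside a Clifford algebra comes from the theory of vector continued fractions \cite{Wyn,Rob}, and the recursion in Lemma \ref{steps} is the one used in that theory. Radon-Hurwitz numbers also govern certain open sets of real tensors, see \cite{MSS}. The main work here is to control all the minors of the factorization together, uniformly as the times tend to infinity.

We close this section with the results that will be quoted. Part (a) is due to Hurwitz and Radon \cite{Rad}. Part (b) follows from Adams' theorem \cite{Ada} that $S^{n-1}$ has at most $\rho(n)-1$ pointwise independent vector fields, see \cite{ALP}.

\begin{theorem}\label{HR}
(a) There are $n\times n$ matrices $J_0=I_n,J_1,\ldots,J_{\rho(n)-1}$ such that $J_i^TJ_k+J_k^TJ_i=2\delta_{ik}I_n$. In particular $J_i^T=-J_i$ for $i\geq1$.

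(b) A linear space of real $n\times n$ matrices whose nonzero elements are invertible has dimension at most $\rho(n)$.
\end{theorem}

From \cite{BCR} we need the following facts on semialgebraic sets. Closures and images under semialgebraic maps are semialgebraic, and their dimension is at most that of the original set. If a semialgebraic map has image of dimension at most $r$ and fibres of dimension at most $e$, its domain has dimension at most $r+e$. A semialgebraic subset of an affine space with empty interior lies in an algebraic hypersurface.

\section{The hierarchy and its isospectral sets}

We write $M_\geq$ for the block upper triangular part of $M$, diagonal blocks included, and $M_<=M-M_\geq$. The hierarchy of \cite{LFF} is
\begin{equation}\label{lax}
\frac{\partial H}{\partial t_r}=[(H^r)_\geq,H],\qquad r=1,\ldots,m-1,\qquad H\in\fH.
\end{equation}
Let $\fG$ be the group of block lower triangular matrices with identity diagonal blocks, and put
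\[
\xi(t,z)=\sum_{r=1}^{m-1}t_rz^r,\qquad C=(I_n,O_n,\ldots,O_n),\qquad E=C^T.
\]
Note that $CS=C$ for $S\in\fG$.

\subsection{Borel-Gauss factorization and the poles of a solution}

Let $\Delta_k(U)$ be the leading principal minor of order $kn$ of $U$. An invertible $U$ can be written as $S^{-1}Y$, with $S\in\fG$ and $Y$ block upper triangular, if and only if $\Delta_k(U)\neq0$ for $1\leq k\leq m-1$. The factors are then unique. For $H_0\in\fH$, define
\[
\Delta_k(t)=\Delta_k\big(e^{\xi(t,H_0)}\big),\qquad
\Omega(H_0)=\{t\in\R^{m-1}:\Delta_1(t)\cdots\Delta_{m-1}(t)\neq0\}.
\]
For $t\in\Omega(H_0)$ we set
\begin{equation}\label{fact}
e^{\xi(t,H_0)}=S(t)^{-1}Y(t),\qquad H(t)=S(t)H_0S(t)^{-1}=Y(t)H_0Y(t)^{-1}.
\end{equation}
If $H_0=S_0\Lambda S_0^{-1}$ with $S_0\in\fG$, this is the construction of \cite{LFF} with $U(t)=e^{\xi(t,\Lambda)}S_0^{-1}$, $S_U=SS_0$ and $Y_U=Y$.

\begin{lemma}\label{sol}
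The matrix (\ref{fact}) solves (\ref{lax}) on $\Omega(H_0)$. Conversely, let $\Sigma\subset\R^{m-1}$ be a linear subspace. If the equations (\ref{lax}) in the directions of $\Sigma$ have a $C^1$ solution on all of $\Sigma$ with initial value $H_0$, then $\Sigma\subset\Omega(H_0)$ and the solution is (\ref{fact}).
\end{lemma}

\begin{proof}
Differentiating the factorization gives $-(\partial_rS)S^{-1}+(\partial_rY)Y^{-1}=H^r$. Hence $(\partial_rY)Y^{-1}=(H^r)_\geq$, which implies (\ref{lax}).

For the converse, fix $t\in\Sigma$ and let $\widetilde H(\sigma)$ be the solution at $\sigma t$. Solve the linear equations $S'=-\xi(t,\widetilde H)_<S$ and $Y'=\xi(t,\widetilde H)_\geq Y$ with identity initial values. Then $S\in\fG$, and $Y$ is invertible and block upper triangular. Differentiation shows that $S^{-1}\widetilde HS$ is constant, so it equals $H_0$. Consequently $(S^{-1}Y)'=\xi(t,H_0)S^{-1}Y$, and at $\sigma=1$ we obtain (\ref{fact}).
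\end{proof}

Thus the real zeros of the minors are true obstructions to the existence of the solution. We call them its poles.

\begin{definition}
A matrix $H_0\in\fL_\chi$ is \textbf{complete on $\Sigma$} if $\Sigma\subset\Omega(H_0)$. It is \textbf{stable on $\Sigma$} if all matrices in a neighborhood of $H_0$ in $\fL_\chi$ are complete on $\Sigma$. We omit $\Sigma$ when it is $\R^{m-1}$.
\end{definition}

\subsection{A polynomial model for the solutions}

For a real monic polynomial $\gamma$ of degree $e\geq1$, let $\cA_\gamma=\R[z]/(\gamma)$. Let $\cP_d$ be the space of real polynomials of degree less than $d$, with $\cP_0=0$. We identify $\cA_\gamma$ with $\cP_e$ by taking remainders, and denote by $\ell_\gamma(u)$ the coefficient of $z^{e-1}$ in the remainder of $u$. For $u\in\cP_e$ we have $u/\gamma=\sum_{i\geq0}\ell_\gamma(z^iu)z^{-i-1}$. Therefore
\begin{equation}\label{ann}
\cP_{e-k}=\{u\in\cA_\gamma:\ell_\gamma(z^iu)=0\ \text{for}\ 0\leq i<k\},\qquad 0\leq k\leq e.
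\end{equation}
We abbreviate $\cA=\cA_\chi$ and $\ell=\ell_\chi$. For a subspace $V\subset\cA$, the symbol $V^n$ denotes the columns with $n$ entries in $V$. Linear maps of $\cA$ act entrywise on columns and matrices.

The map $\Phi(u)=(\ell(u),\ell(zu),\ldots,\ell(z^{m-1}u))$ identifies $\cA^n$ with $\R^{mn}$. It transforms multiplication by $z$ into the block companion matrix $\Lambda_\chi\in\fH$ of $\chi I_n$, and $\Lambda_{z^m}=\Lambda$. Put $f_t=e^{\xi(t,z)}\in\cA$. The algebra $\cA$ is a product of algebras $\R[x]/(x^\mu)$ and $\mathbb C[x]/(x^\mu)$, so
\begin{equation}\label{cone}
\cA^+:=\{cf_t:c>0,\ t\in\R^{m-1}\}=\{f\in\cA\text{ invertible}:f(a)>0\text{ at each real root $a$ of }\chi\}.
\end{equation}

For $H\in\fH$, let $\cO(H)$ be the matrix with block rows $C,CH,\ldots,CH^{m-1}$. The form of $H$ gives $\cO(H)\in\fG$. In particular the minimal polynomial of $H$ has degree at least $m$, and the sets $\fL_\chi$ consist of the matrices for which this degree is exactly $m$.

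By a \textbf{flag} we mean a chain $W_1\subset\cdots\subset W_m=\cA^n$ of real subspaces with $\dim W_k=kn$. For $H\in\fL_\chi$, let $\Psi_H=\Phi^{-1}\cO(H)$. Let $W_k(H)$ be the image under $\Psi_H$ of the first $k$ coordinate blocks, and put $N_H=\Psi_HE\in M_n(\cA)$. Then $\ell(N_H)=I_n$.

\begin{lemma}\label{model}
(a) The map $H\mapsto\cO(H)$ is a bijection $\fL_\chi\to\fG$, and $H=\cO(H)^{-1}\Lambda_\chi\cO(H)$. The map $H\mapsto W(H)$ is a homeomorphism onto the open set of flags with $W_k\cap\cP_{m-k}^n=0$ for all $k$.

(b) For $H_0\in\fL_\chi$, we have $\Delta_k(t)\neq0$ if and only if $W_k(H_0)\cap(f_t^{-1}\cP_{m-k})^n=0$. Moreover $\Delta_1(t)=\det\ell(f_tN_{H_0})$, and $W(H(t))=f_tW(H_0)$ for $t\in\Omega(H_0)$.
\end{lemma}

\begin{proof}
The equation $\chi(H)=0$ gives $\cO(H)H=\Lambda_\chi\cO(H)$. Conversely $\cO(G^{-1}\Lambda_\chi G)=G$ for $G\in\fG$, because $\cO(\Lambda_\chi)=I_{mn}$. By (\ref{ann}), $\Phi(\cP_{m-k}^n)$ is the subspace on which the first $k$ block coordinates vanish. Block Gaussian elimination shows that each flag transversal to these subspaces is spanned by the block columns of a unique element of $\fG$, which depends continuously on the flag. This proves (a).

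Left multiplication by an element of $\fG$ preserves the minors $\Delta_k$. Hence $\Delta_k(t)=\Delta_k(e^{\xi(t,\Lambda_\chi)}\cO(H_0))$, which gives the first two assertions of (b). The last follows from $\cO(H(t))=\cO(H_0)S(t)^{-1}=e^{\xi(t,\Lambda_\chi)}\cO(H_0)Y(t)^{-1}$.
\end{proof}

We use the entries of $\cO(H)$ as affine coordinates on $\fL_\chi$. For $1\leq d\leq m-1$, let $X_d(\Sigma)$ be the closure of $\{f_t^{-1}\cP_d:t\in\Sigma\}$ in the Grassmannian of $d$-dimensional subspaces of $\cA$.

\begin{proposition}\label{crit}
A flag $W$ is the flag of a matrix $H_0\in\fL_\chi$ stable on $\Sigma$ if and only if
\begin{equation}\label{trans}
W_k\cap V^n=0\qquad\text{for all }V\in X_{m-k}(\Sigma),\quad 1\leq k\leq m-1.
\end{equation}
In this case $H(t)$ is bounded on $\Sigma$.
\end{proposition}

\begin{proof}
The sets $X_d(\Sigma)$ are compact, so (\ref{trans}) is an open condition on $W$. By Lemma \ref{model} it implies stability. Suppose instead that $W_k\cap V^n\neq0$, where $V=\lim V_\nu$ and $V_\nu=f_{t_\nu}^{-1}\cP_{m-k}$ with $t_\nu\in\Sigma$. Choose real linear automorphisms $L_\nu$ of $\cA$, tending to the identity, such that $L_\nu V=V_\nu$. The flags $L_\nu W$ tend to $W$, and $L_\nu W_k\cap V_\nu^n\neq0$. Hence $W$ is not the flag of a stable matrix.

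To prove boundedness, fix a Euclidean structure on $\cA$. Consider the isometries $\Theta:\cA\to\R^m$ such that, for every $k$, the common kernel of the first $k$ coordinates belongs to $X_{m-k}(\Sigma)$. They form a compact set. By (\ref{trans}), the flag $\Theta W$ is represented by a matrix $G\in\fG$ depending continuously on $\Theta$. Thus $G$, $G^{-1}$ and $h=\Theta z\Theta^{-1}$ are uniformly bounded. Here and below a scalar $m\times m$ matrix is identified with its Kronecker product with $I_n$.

Given $t\in\Sigma$, choose $\Theta$ so that these kernels are $f_t^{-1}\cP_{m-k}$. Then $R=\Phi f_t\Theta^{-1}$ is lower triangular. Let $D=\mathrm{diag}(D_1,\ldots,D_m)$ be its diagonal. From $h=R^{-1}\Lambda_\chi R$ we get $h_{i,i+1}=D_{i+1}/D_i$. The matrix $RGD^{-1}$ belongs to $\fG$ and represents $f_tW$, so it equals $\cO(H(t))$. Therefore
\[
H(t)=D\,(G^{-1}hG)\,D^{-1}.
\]
For $i\geq j$ the quotient $D_i/D_j=h_{j,j+1}\cdots h_{i-1,i}$ is bounded. The blocks of $H(t)$ above the diagonal are constant, and the proof is complete.
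\end{proof}

To apply the proposition we must know the limit subspaces. The signs which survive in the limit will also be needed. The chain of subspaces in the next proof is the staircase familiar from the Brunovsk\'y form \cite{Bru}.

\begin{lemma}\label{limit}
Let $1\leq d\leq m-1$ and $V=\lim g_\nu\cP_d$ with $g_\nu\in\cA^+$. Then there are real monic polynomials with $\chi=\alpha\gamma\delta$, and a real polynomial $g$ coprime to $\gamma$, such that
\begin{equation}\label{shape}
V=\alpha\gamma\cA+\alpha g\cP_j,\qquad j=d-\deg\delta,\qquad 1\leq j\leq\deg\gamma,
\end{equation}
and $(\alpha g\delta)(a)\geq0$ at every real root $a$ of $\chi$.
\end{lemma}

\begin{proof}
Define $\theta_\nu:g_\nu\cP_d\to\cP_d$ by $\theta_\nu(g_\nu p)=c_\nu p$, where $c_\nu>0$ is chosen so that $\theta_\nu$ has norm one. After passing to a subsequence, $g_\nu\cP_{d-1}$ tends to a hyperplane $V'$ of $V$, and $\theta_\nu$ tends to a nonzero linear map $\theta:V\to\cP_d$. The following properties hold for each $\nu$ and pass to the limit:
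\begin{enumerate}
\item[(i)] $zV'\subset V$, and $\theta(zu)=z\theta(u)$ in $\R[z]$ for $u\in V'$;
\item[(ii)] $u\,\theta(v)=v\,\theta(u)$ in $\cA$ for $u,v\in V$;
\item[(iii)] $u(a)\,\theta(u)(a)\geq0$ for $u\in V$ and each real root $a$ of $\chi$.
\end{enumerate}

Put $V^{(0)}=V$, $V^{(1)}=V'$ and $V^{(i+1)}=\{u\in V^{(i)}:zu\in V^{(i)}\}$ for $i\geq1$. Multiplication by $z$ embeds $V^{(i)}/V^{(i+1)}$ in $V^{(i-1)}/V^{(i)}$, so these quotients have dimension at most one. Let $j\geq1$ be the first index with $V^{(j+1)}=V^{(j)}$. Then $V^{(j)}$ is an ideal $\beta\cA$, where $\beta$ is a monic divisor of $\chi$. Its dimension $d-j$ is the degree of $\delta=\chi/\beta$.

Take $w\in V^{(j-1)}\setminus V^{(j)}$. For $0\leq i<j$, the element $z^iw$ spans $V^{(j-1-i)}/V^{(j-i)}$. Hence $V=\beta\cA\oplus w\cP_j$, and $p\mapsto wp$ is injective on $\cP_j$ modulo $\beta$.

By (i), $\theta(\beta\cA)$ is a finite-dimensional subspace of $\R[z]$ invariant under $z$, so it is zero. Also by (i), $\theta(wp)=\theta(w)p$ for $p\in\cP_j$. It follows that $\theta(w)\neq0$ and $\deg\theta(w)\leq d-j=\deg\delta$. Property (ii) with $u=\beta$ and $v=w$ shows that $\delta$ divides $\theta(w)$. Thus $\theta(w)=c\delta$ with $c\neq0$, and (iii) gives $c\,w(a)\delta(a)\geq0$.

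Finally, let $\alpha=\gcd(w,\beta)$, $\gamma=\beta/\alpha$ and $g=cw/\alpha$. Then $g$ is coprime to $\gamma$. Since $w\gamma\equiv0$ modulo $\beta$, the injectivity above gives $j\leq\deg\gamma$.
\end{proof}

\subsection{Polynomials with Hurwitz-Radon coefficients}

Let $k,j\geq0$ with $k+j=\deg\gamma$. We say that $\varphi\in M_n(\cA_\gamma)$ is \textbf{$(k,j)$-normal} modulo $\gamma$ if
\begin{equation}\label{pade}
\varphi p\equiv q\pmod\gamma,\qquad p\in\cP_k^n,\quad q\in\cP_j^n,
\end{equation}
implies $p=0$. This is automatic when $k=0$. The next lemma reduces (\ref{trans}) to this property.

\begin{lemma}\label{reduce}
Let $N\in M_n(\cA)$ be invertible, let $V$ be as in (\ref{shape}), and put $k=m-d$ and $k'=\deg\gamma-j$. If $g^{-1}N$ is $(k',j)$-normal modulo $\gamma$, then $N\cP_k^n\cap V^n=0$.
\end{lemma}

\begin{proof}
Let $p\in\cP_k^n$ and $Np\in V^n$. Then $Np\equiv\alpha gq$ modulo $\alpha\gamma$ for some $q\in\cP_j^n$. As $N$ is invertible modulo $\alpha$, we have $p=\alpha p'$. Here $p'\in\cP_{k'}^n$, because $k-\deg\alpha=k'$. Dividing by $\alpha$ gives $g^{-1}Np'\equiv q$ modulo $\gamma$, so $p'=0$.
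\end{proof}

\begin{lemma}\label{steps}
(a) An invertible $\varphi$ is $(k,j)$-normal if and only if $\varphi^{-1}$ is $(j,k)$-normal.

(b) Let $\gamma=z^e$, $1\leq k\leq j$ and $\varphi=\varphi(0)+z\varphi_1$. If $\varphi_1$ is $(k,j-1)$-normal modulo $z^{e-1}$, then $\varphi$ is $(k,j)$-normal modulo $z^e$.
\end{lemma}

\begin{proof}
For (a), write (\ref{pade}) as $\varphi^{-1}q\equiv p$ and note that $p=0$ if and only if $q=0$. For (b), the congruence (\ref{pade}) shows that $q-\varphi(0)p\in\cP_j^n$ is divisible by $z$. The quotient $q_1\in\cP_{j-1}^n$ satisfies $\varphi_1p\equiv q_1$ modulo $z^{e-1}$.
\end{proof}

Let $\cJ$ be the real span of the matrices $J_i$ of Theorem \ref{HR}. For $\varphi=\sum\varphi^{(i)}J_i\in\cA_\gamma\otimes\cJ$ we have
\[
\varphi^T\varphi=|\varphi|^2I_n,\qquad\text{where}\quad|\varphi|^2=\sum_i(\varphi^{(i)})^2\in\cA_\gamma.
\]
We call $\varphi$ \textbf{admissible} modulo $\gamma$ if its components $\varphi^{(i)}$ span $\cA_\gamma$ over $\R$ and $|\varphi|^2$ is invertible. The first condition says that the $\deg\gamma$ matrix coefficients of $\varphi$ are linearly independent. For $\gamma=z^e$ it implies the second.

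Admissibility is preserved under multiplication by an invertible element of $\cA_\gamma$ and under reduction modulo a nonconstant divisor of $\gamma$. It is also preserved under inversion, since $\varphi^{-1}=\varphi^T/|\varphi|^2$.

\begin{proposition}\label{normal}
If $\varphi$ is admissible modulo $\gamma$, it is $(k,j)$-normal whenever $k+j=\deg\gamma$.
\end{proposition}

\begin{proof}
By Lemma \ref{steps}(a) we may always assume $1\leq k\leq j$. Put $e=\deg\gamma$. If $\gamma=z^e$, the coefficients of $\varphi_1$ are independent, so $\varphi_1$ is admissible modulo $z^{e-1}$. Lemma \ref{steps}(b) and induction on $e$ settle this case.

For general $\gamma$, put $c_i=\ell_\gamma(z^i\varphi)\in\cJ$. The functionals $u\mapsto\ell_\gamma(z^iu)$, $0\leq i<e$, form a basis of the dual of $\cA_\gamma$, and the components of $\varphi$ span $\cA_\gamma$. Hence $c_0,\ldots,c_{e-1}$ are linearly independent. If $p=\sum_{b<k}p_bz^b$ satisfies (\ref{pade}), then (\ref{ann}) gives
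\[
\sum_{b=0}^{k-1}c_{i+b}\,p_b=0,\qquad 0\leq i<k.
\]
Define $\psi=\sum_{i=0}^{2k-2}c_iz^i$ and $p^*=\sum_bp_bz^{k-1-b}$. These equations say that the coefficients of $z^{k-1},\ldots,z^{2k-2}$ in $\psi p^*$ vanish. That is, $\psi p^*\equiv q^*$ modulo $z^{2k-1}$ with $q^*\in\cP_{k-1}^n$. Since $2k-1\leq e$, the polynomial $\psi$ is admissible modulo $z^{2k-1}$. The first case now gives $p^*=0$.
\end{proof}

If $\deg\gamma>\rho(n)$ there are no admissible elements. The same recursion still gives an estimate.

\begin{lemma}\label{codim}
Let $e=k+j\geq1$. The set $Z_{k,j}$ of elements of $\cA_{z^e}\otimes\cJ$ which are not $(k,j)$-normal is algebraic, of codimension at least $\rho(n)$.
\end{lemma}

\begin{proof}
The set is defined by the vanishing of a determinant. We use induction on $e$, treating first the case $k\leq j$. The set $Z_{0,e}$ is empty. For $1\leq k\leq j$, Lemma \ref{steps}(b) places $Z_{k,j}$ in the preimage of $Z_{k,j-1}$ under the surjective linear map $\varphi\mapsto\varphi_1$.

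Now let $k>j$. The subspace $\varphi(0)=0$ has codimension $\rho(n)$. On its complement, inversion is a semialgebraic involution which exchanges $Z_{k,j}$ and $Z_{j,k}$, by Lemma \ref{steps}(a). The estimate follows.
\end{proof}

\section{Parametric linear systems related to the solutions of the hierarchy}

\subsection{Linear systems associated with an arbitrary solution}

Let $H_0\in\fH$ and let $B$ be any $mn\times n$ matrix. For $t\in\Omega(H_0)$ consider
\begin{equation}\label{sys}
\frac{dx}{d\tau}=H(t)x+B(t)v,\qquad y=Cx,\qquad\text{where}\quad B(t)=Y(t)B.
\end{equation}
Its transfer function is $F(z,t)=C(zI_{mn}-H(t))^{-1}B(t)$. For the dressings of $\Lambda$ this is the system of \cite{LFF}, whose output matrix $CS_U^{-1}$ equals $C$.

\begin{theorem}\label{minimal}
The following statements hold on all of $\Omega(H_0)$.

(a) The system (\ref{sys}) is observable.

(b) For each $i$, the rank of $(B(t)\ \ H(t)B(t)\ \cdots\ H(t)^iB(t))$ is independent of $t$. In particular, the system is controllable for one value of $t$ if and only if it is controllable for all.

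(c) $F(z,t)$ is the sum of the principal parts of $e^{\xi(t,z)}F(z,0)$ at its finite poles.

(d) Let $H_0\in\fL_\chi$. Then $F(z,0)=M(z)/\chi(z)$ with $\deg M<m$, and each such $M$ arises from exactly one $B$. The system is controllable if and only if $\det M(\lambda)\neq0$ for every complex root $\lambda$ of $\chi$.
\end{theorem}

\begin{proof}
Part (a) holds because $\cO(H(t))\in\fG$, and (b) because $H(t)^iB(t)=Y(t)H_0^iB$. From (\ref{fact}) and $CS=C$ we obtain
\[
F(z,t)=C(zI_{mn}-H_0)^{-1}e^{\xi(t,H_0)}B.
\]
This function vanishes at infinity and differs from $e^{\xi(t,z)}F(z,0)$ by an entire function, which proves (c).

For (d), the isomorphism $\Psi_{H_0}$ transforms $H_0$ into multiplication by $z$ and $C$ into $\ell$. With $M=\Psi_{H_0}B$ we get $F(z,0)=\sum_i\ell(z^iM)z^{-i-1}=M/\chi$. The controllable subspace becomes $M\cA^n$. It equals $\cA^n$ exactly when $\det M$ is invertible in $\cA$.
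\end{proof}

For $\chi=z^m$ and $F(z,0)=\sum_{k=1}^mM_{-k}z^{-k}$, the test is $\det M_{-m}\neq0$. Thus the sufficient condition of \cite{LFF} is also necessary, and it applies along every solution obtained by dressing $\Lambda$.

\subsection{Linear systems defined for all values of the parameters}

Let $\mathcal N$ be the affine space of matrices $N\in M_n(\cA)$ with $\ell(N)=I_n$, that is, of monic matrix polynomials of degree $m-1$. In the coordinates $\cO(H)$, the map $H\mapsto N_H$ is the projection of $\fL_\chi$ onto $\mathcal N$ given by the first block column. We begin with the obstruction, which involves only $\Delta_1$.

\begin{proposition}\label{obstruction}
Let $K\subset\cA$, and let $Z\subset\cA$ be a linear subspace contained in $\overline K\cup(-\overline K)$. Suppose that $N$ is an interior point of
\[
\mathcal N_K=\{N\in\mathcal N:\det\ell(fN)\neq0\ \text{for all}\ f\in K\}.
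\]
Then $\ell(fN)$ is invertible for every nonzero $f\in Z$. In particular $\dim Z\leq\rho(n)$.
\end{proposition}

\begin{proof}
Suppose that $f\in Z$ is nonzero and $\ell(fN)x=0$ for a unit vector $x$. After changing the sign of $f$, we may assume $f=\lim f_\nu$ with $f_\nu\in K$. By (\ref{ann}) there is $u\in\cA$ with $\ell(fu)=1$. For large $\nu$ define
\[
N_\nu=N-\frac{u}{\ell(f_\nu u)}\,\ell(f_\nu N)\,xx^T.
\]
Then $N_\nu\to N$ and $\ell(f_\nu N_\nu)x=0$. The matrices $N_\nu\ell(N_\nu)^{-1}$ belong to $\mathcal N\setminus\mathcal N_K$ and tend to $N$, a contradiction. Hence $f\mapsto\ell(fN)$ embeds $Z$ in a space of matrices to which Theorem \ref{HR}(b) applies.
\end{proof}

We turn to the construction. It uses a positive weight at each real root of $\chi$, and Hurwitz-Radon matrices for the remaining $m-s$ directions of $\cA$.

\begin{proposition}\label{construction}
If $\rho(n)\geq\kappa(\chi)$, there is an invertible $N\in M_n(\cA)$ such that the flag $W_k=N\cP_k^n$ satisfies (\ref{trans}) for $\Sigma=\R^{m-1}$. Any $N$ admissible modulo $\chi$ has this property.
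\end{proposition}

\begin{proof}
If $N$ is admissible modulo $\chi$, then $g^{-1}N$ is admissible modulo $\gamma$ for all the data of Lemma \ref{limit}. Proposition \ref{normal} and Lemma \ref{reduce} then give (\ref{trans}). When $s=0$ we have $\rho(n)\geq m$, and $N=\sum_{i=0}^{m-1}(\varepsilon z)^iJ_i$ is admissible for small $\varepsilon>0$.

Suppose now that $s\geq1$, so that $\rho(n)\geq m-s+1$. Let $a_1,\ldots,a_s$ be the distinct real roots of $\chi$, and put $\eta=\chi/\prod_i(z-a_i)$. Define
\begin{equation}\label{N}
N=N_0I_n+N_1,\qquad N_0=\sum_{i=1}^s\frac{\chi}{z-a_i},\qquad N_1=\sum_{i=0}^{m-s-1}(\varepsilon z)^iJ_{i+1}.
\end{equation}
The matrix $N_1$ is skew-symmetric, and $\eta$ divides $N_0$. If $s<m$, choose $\varepsilon>0$ so small that $N_1$ is admissible modulo $\eta$. If $s=m$, then $N_1=0$ and $\eta=1$.

The polynomial $|N|^2=N_0^2+|N_1|^2$ does not vanish at the roots of $\eta$. Any other root of $\chi$ is a simple real root $a$, and there $|N|^2(a)\geq\chi'(a)^2>0$. Hence $N$ is invertible in $M_n(\cA)$.

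Take $\alpha,\gamma,\delta,g,j$ as in Lemma \ref{limit}. Put $k'=\deg\gamma-j$, and let $h$ be a real polynomial inverse to $g$ modulo $\gamma$. By Lemma \ref{reduce}, it suffices to show that
\begin{equation}\label{cong}
hNp\equiv q\pmod\gamma,\qquad p\in\cP_{k'}^n,\quad q\in\cP_j^n,
\end{equation}
is impossible with $p\neq0$.

Multiply (\ref{cong}) on the left by $p^T$ and apply $\ell_\gamma$. We have $p^TN_1p=0$ and $\deg p^Tq\leq\deg\gamma-2$, so
\[
0=\sum_{i=1}^s\ell_\gamma\Big(h\,p^Tp\,\frac{\chi}{z-a_i}\Big).
\]
If $\gamma(a_i)\neq0$, then $\gamma$ divides $\chi/(z-a_i)$ and the corresponding term is zero. If $\gamma(a_i)=0$, we use $\ell_\gamma(u\gamma/(z-a_i))=u(a_i)$. This gives
\[
0=\sum_{i:\ \gamma(a_i)=0}\frac{(\alpha g\delta)(a_i)}{g(a_i)^2}\,\|p(a_i)\|^2.
\]
By Lemma \ref{limit} all the weights are nonnegative. The weight at $a_i$ is positive when $(\alpha\delta)(a_i)\neq0$. Let $\pi$ be the product of the factors $z-a_i$ with $(\alpha\delta)(a_i)\neq0$. Then $\pi$ divides $\gamma$, and we have shown that it divides $p$. By (\ref{cong}) it also divides $q$.

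Put $\gamma_1=\gamma/\pi$ and $k''=k'-\deg\pi$. Since $p\neq0$, we have $k''\geq1$, and $\deg\gamma_1=k''+j$. Every $a_i$ is a root of $\alpha\delta$ or of $\pi$, so its multiplicity in $\gamma_1$ is smaller than its multiplicity in $\chi$. Therefore $\gamma_1$ divides $\eta$. If $s=m$ this is already a contradiction. If $s<m$, division of (\ref{cong}) by $\pi$ gives
\[
hN_1\,(p/\pi)\equiv q/\pi\pmod{\gamma_1},\qquad 0\neq p/\pi\in\cP_{k''}^n,\quad q/\pi\in\cP_j^n.
\]
But $hN_1$ is admissible modulo $\gamma_1$, and this contradicts Proposition \ref{normal}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\chi$ be a real monic polynomial of degree $m$ with $s$ distinct real roots.

(a) If $\rho(n)\geq m+1-\max(s,1)$, there is a nonempty open set $\mathcal U\subset\fL_\chi$ with the following properties. For $H_0\in\mathcal U$, the Borel-Gauss factorization (\ref{fact}) exists for all $t\in\R^{m-1}$, and $H(t)$ is bounded. The system (\ref{sys}) is controllable and observable for all $t$ if $B=E$, and more generally for every $B$ which satisfies the test of Theorem \ref{minimal}(d).

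(b) If $\rho(n)<m+1-\max(s,1)$, then $\Delta_1(t)$ has a real zero for every $H_0$ outside an algebraic hypersurface of $\fL_\chi$. In particular, almost no initial condition is complete.
\end{theorem}

\begin{proof}
(a) By Propositions \ref{construction} and \ref{crit}, the flag $N\cP_k^n$ is the flag of a stable matrix $H_*$. The columns of $N$ and of $N_{H_*}$ span the same real subspace $W_1$, so $N_{H_*}=N\ell(N)^{-1}$ is invertible in $M_n(\cA)$. Let $\mathcal U$ be the set of stable matrices $H_0$ with $N_{H_0}$ invertible. It is open and contains $H_*$. Boundedness follows from Proposition \ref{crit}. The remaining assertions follow from Theorem \ref{minimal}, since $B=E$ corresponds to $M=N_{H_0}$.

(b) Take $K=\cA^+$. By (\ref{cone}), its closure is the set of $f$ with $f(a)\geq0$ at all real roots $a$ of $\chi$. Let $Z$ be the space of elements of $\cA$ which take a common value at these roots, with $Z=\cA$ if $s=0$. Then $Z\subset\overline K\cup(-\overline K)$ and $\dim Z=\kappa(\chi)>\rho(n)$. By Proposition \ref{obstruction}, $\mathcal N_K$ has empty interior.

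The set $K$ is semialgebraic by (\ref{cone}), and hence so is $\mathcal N_K$. Thus $\mathcal N_K$ lies in a hypersurface of $\mathcal N$. By Lemma \ref{model}(b), $\Delta_1$ has no real zero exactly when $N_{H_0}\in\mathcal N_K$. The preimage of the hypersurface under $H_0\mapsto N_{H_0}$ has the required property.
\end{proof}

The same threshold holds for the block tridiagonal reduction, which is the non-Abelian Toda hierarchy.

\begin{corollary}
Consider the $N\in\mathcal N$ such that $N/\chi=C(zI_{mn}-H_0)^{-1}E$ for some complete block tridiagonal $H_0\in\fL_\chi$. This set has nonempty interior if and only if $\rho(n)\geq\kappa(\chi)$.
\end{corollary}

\begin{proof}
The set is contained in $\mathcal N_{\cA^+}$, which gives necessity. For sufficiency, take $N$ from Proposition \ref{construction}, normalized so that $\ell(N)=I_n$. Every nearby $N'\in\mathcal N$ is invertible, and its flag $W_k=N'\cP_k^n$ still satisfies (\ref{trans}). The corresponding matrix $H_0$ is complete and has $N_{H_0}=N'$. It is block tridiagonal because $zW_k\subset W_{k+1}$.
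\end{proof}

\subsection{Linear systems whose transfer functions are Laurent polynomials}

Now let $\chi=z^m$, which is the setting of \cite{LFF}. Here $\kappa(\chi)=m$, and Theorem \ref{main} gives an open set of pole-free families exactly when $m\leq\rho(n)$. The smallest possible $n$ is $2$ for $m=2$, $4$ for $m=3,4$, $8$ for $m=5,\ldots,8$, and $16$ for $m=9$. By the last assertion of Proposition \ref{construction}, one such family starts at
\[
F(z,0)=\frac{I_n}{z}+\frac{J_1}{z^2}+\cdots+\frac{J_{m-1}}{z^m}.
\]

\begin{remark}
For $m=2$ and $J_1^2=-I_n$, this family is
\[
H(t)=\begin{pmatrix}a(t)&I_n\\-a(t)^2&-a(t)\end{pmatrix},\qquad a(t)=\frac{tI_n+J_1}{1+t^2}.
\]
Indeed, (\ref{lax}) reduces to $a'=-a^2$, with solution $a(t)=a(0)(I_n+ta(0))^{-1}$. It is complete when $a(0)$ has no nonzero real eigenvalue. This condition holds on a nonempty open set precisely for even $n$.
\end{remark}

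When $m>\rho(n)$ the whole hierarchy has poles for almost all initial conditions, but part of it may remain regular. The last theorem determines how many flows can always be kept.

\begin{theorem}\label{flows}
Let $\chi=z^m$ and $1\leq r\leq m-1$.

(a) If $r\leq\rho(n)-1$, then for every $r$-dimensional linear subspace $\Sigma\subset\R^{m-1}$ there is a nonempty open subset of $\fL_{z^m}$ whose elements are complete on $\Sigma$. For these elements $H(t)$ is bounded on $\Sigma$, and (\ref{sys}) with $B=E$ is controllable and observable on $\Sigma$.

(b) If $r\geq\rho(n)$, let $\Sigma$ be the space of the last $r$ times $t_{m-r},\ldots,t_{m-1}$. Then $\Delta_1$ has a zero on $\Sigma$ for every $H_0$ outside an algebraic hypersurface of $\fL_{z^m}$.
\end{theorem}

\begin{proof}
(a) Write $\rho=\rho(n)$. Since $z$ is nilpotent, $f_t^{-1}$ is polynomial in $t$. Hence each $X_d(\Sigma)$ is semialgebraic of dimension at most $r$. Let $\mathcal V$ be the set of $N\in\cA\otimes\cJ$ with $N(0)\neq0$. It has dimension $m\rho$ and consists of invertible matrices. For $1\leq k\leq m-1$ consider the semialgebraic set
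\[
\mathcal I_k=\{(V,N)\in X_{m-k}(\Sigma)\times\mathcal V:N\cP_k^n\cap V^n\neq0\}.
\]
Fix $V$ and write it as in (\ref{shape}). Then $\gamma=z^e$ with $e\geq1$. By Lemma \ref{reduce}, the fibre of $\mathcal I_k$ over $V$ lies in the preimage of $Z_{e-j,j}$ under the surjective linear map
\[
\cA\otimes\cJ\to\cA_\gamma\otimes\cJ,\qquad N\mapsto g^{-1}N.
\]
By Lemma \ref{codim}, this fibre has dimension at most $m\rho-\rho$. Therefore
\[
\dim\mathcal I_k\leq r+m\rho-\rho<m\rho,
\]
and the projections of $\mathcal I_1,\ldots,\mathcal I_{m-1}$ do not cover $\mathcal V$. For $N$ outside them, the flag $N\cP_k^n$ satisfies (\ref{trans}). We conclude as in Theorem \ref{main}(a), taking the matrices $H_0$ which are stable on $\Sigma$ and have $N_{H_0}$ invertible.

(b) The exponential maps the ideal $z^{m-r}\cA$ onto $1+z^{m-r}\cA$. Thus
\[
K=\{cf_t:c>0,\ t\in\Sigma\}=\{c+u:c>0,\ u\in z^{m-r}\cA\}
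\]
is an open half-space of $Z=\R\oplus z^{m-r}\cA$. Since $\dim Z=r+1>\rho(n)$, Proposition \ref{obstruction} shows that the semialgebraic set $\mathcal N_K$ has empty interior. The proof ends as in Theorem \ref{main}(b).
\end{proof}

\section{Conclusions}

Observability holds along every solution of the block finite discrete KP hierarchy, and controllability is decided at the initial time. Existence for all values of the parameters is a much stronger requirement. On $\fL_\chi$ it holds for an open set of initial conditions exactly when $\rho(n)\geq m+1-\max(s,1)$. Thus the obstruction carried by the first minor is the only one: when it is absent, all the minors can be kept nonzero together, with a bounded state matrix. For Laurent polynomials, the number of flows which can always be kept free of poles is $\min(m-1,\rho(n)-1)$.

Two questions are not treated here. Below the threshold there may be exceptional complete solutions, such as $\Lambda$ itself, and we have not classified them. Also, our results on global existence concern the sets $\fL_\chi$, which include all dressings of $\Lambda$, and perturbations within them. For Lax matrices whose minimal polynomial has degree greater than $m$, we have established only Theorem \ref{minimal}(a)--(c).

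\begin{thebibliography}{99}

\bibitem{AT} C. Abi Younes and T. Trogdon, \emph{Banded Hermitian matrices, matrix orthogonal polynomials, and the Toda lattice.} arXiv:2604.09883.
\bibitem{Ada} J. F. Adams, \emph{Vector fields on spheres.} Ann. of Math. \textbf{75} (1962), 603--632.
\bibitem{ALP} J. F. Adams, P. D. Lax and R. S. Phillips, \emph{On matrices whose real linear combinations are nonsingular.} Proc. Amer. Math. Soc. \textbf{16} (1965), 318--322.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry.} Springer, 1998.
\bibitem{BF} R. W. Brockett and L. Faybusovich, \emph{Toda flows, inverse spectral transform and realization theory.} Systems Control Lett. \textbf{16} (1991), 79--88.
\bibitem{BK} R. W. Brockett and P. S. Krishnaprasad, \emph{A scaling theory for linear systems.} IEEE Trans. Automat. Control \textbf{25} (1980), 197--207.
\bibitem{Bru} P. Brunovsk\'y, \emph{A classification of linear controllable systems.} Kybernetika \textbf{6} (1970), 173--188.
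\bibitem{CK} L. Casian and Y. Kodama, \emph{Compactification of the isospectral varieties of nilpotent Toda lattices.} arXiv:math/0404345.
\bibitem{FL} R. Felipe and N. L\'opez-Reyes, \emph{The finite discrete KP hierarchy and the rational functions.} Discrete Dyn. Nat. Soc. (2008), Article ID 792632.
\bibitem{FH} H. Flaschka and L. Haine, \emph{Vari\'et\'es de drapeaux et r\'eseaux de Toda.} Math. Z. \textbf{208} (1991), 545--556.
\bibitem{Fuh} P. A. Fuhrmann, \emph{Algebraic system theory: an analyst's point of view.} J. Franklin Inst. \textbf{301} (1976), 521--540.
\bibitem{Gek} M. Gekhtman, \emph{Inverse moment problem for non-Abelian Coxeter double Bruhat cells.} arXiv:1609.01555.
\bibitem{GS} M. Gekhtman and M. Shapiro, \emph{Completeness of real Toda flows and totally positive matrices.} Math. Z. \textbf{226} (1997), 51--66.
\bibitem{KW} Y. Kodama and L. Williams, \emph{The full Kostant-Toda hierarchy on the positive flag variety.} Comm. Math. Phys. \textbf{335} (2015), 247--283.
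\bibitem{Kos} B. Kostant, \emph{The solution to a generalized Toda lattice and representation theory.} Adv. Math. \textbf{34} (1979), 195--338.
\bibitem{LFF} N. L\'opez-Reyes, R. Felipe-Sosa and R. Felipe, \emph{Matrix-valued Laurent polynomials, parametric linear systems and integrable systems.} arXiv:1910.07092.
\bibitem{MSS} M. Miyazaki, T. Sumi and T. Sakata, \emph{Typical ranks of certain 3-tensors and absolutely full column rank tensors.} arXiv:1103.0154.
\bibitem{Nak} Y. Nakamura, \emph{Geometry of rational functions and nonlinear integrable systems.} SIAM J. Math. Anal. \textbf{22} (1991), 1744--1754.
\bibitem{Rad} J. Radon, \emph{Lineare Scharen orthogonaler Matrizen.} Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 1--14.
\bibitem{Rob} D. E. Roberts, \emph{Clifford algebras and vector-valued rational forms. I.} Proc. Roy. Soc. London Ser. A \textbf{431} (1990), 285--300.
\bibitem{Sym} W. W. Symes, \emph{The QR algorithm and scattering for the finite nonperiodic Toda lattice.} Physica D \textbf{4} (1982), 275--280.
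\bibitem{Wyn} P. Wynn, \emph{Continued fractions whose coefficients obey a non-commutative law of multiplication.} Arch. Rational Mech. Anal. \textbf{12} (1963), 273--312.

\end{thebibliography}
\end{document}
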